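\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\out}{\mathrm{Out}(\F)}
\newcommand{\aut}{\mathrm{Aut}(\F)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\hY}{\widehat Y}
\newcommand{\tG}{\widetilde G}
\newcommand{\tf}{\tilde f}

\begin{document}

\title[Relative hyperbolicity of free-by-free groups]{Relative hyperbolicity of free-by-free groups without cusp preservation}
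\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the extension of a free group $\F$ by high powers of arbitrary outer automorphisms $\phi_1,\dots,\phi_k$ is relatively hyperbolic. This happens exactly when there is a proper malnormal subgroup system outside of which the automorphisms have distinct laminations and every conjugacy class is attracted to one of them. The system need not be invariant, so the cusp-preserving hypothesis of Ghosh and G\"ultepe is removed. We also construct the finest peripheral structure, which consists of graphs of free groups. Without passing to powers, we show that a flaring inequality characterizes relative hyperbolicity among all free-by-free groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a free group of finite rank at least $2$. The preimage $E_Q<\aut$ of a subgroup $Q<\out$ is an extension
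\[1\to\F\to E_Q\to Q\to1 .\]
Given $\psi_1,\dots,\psi_k\in\out$ with lifts $\Psi_i\in\aut$, let $W$ be the free group on $t_1,\dots,t_k$ and form the free-by-free group
\[E(\psi_1,\dots,\psi_k)=\F\rtimes W,\qquad t_i^{-1}xt_i=\Psi_i(x).\]
It maps onto $E_Q$ for $Q=\langle\psi_1,\dots,\psi_k\rangle$, isomorphically when the $\psi_i$ freely generate $Q$. We call a group \emph{relatively hyperbolic} if it is hyperbolic relative to a finite, possibly empty, collection of proper subgroups. Ghosh and G\"ultepe \cite{GG23} posed the following problem.

\begin{question}
For which $Q$ is $E_Q$ relatively hyperbolic?
\end{question}

Their main theorem concerns high powers of exponentially growing automorphisms without common powers. It decides whether the extension has a \emph{cusp-preserving} structure, that is, whether it is hyperbolic relative to the normalizers of a $Q$-invariant subgroup system of $\F$. This leaves open every case in which no such structure exists, for instance that of one geometric and one atoroidal fully irreducible automorphism. We settle the question for high powers, with no hypothesis on the automorphisms or on the peripheral subgroups.

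Put $D=\{\pm1,\dots,\pm k\}$. Negative indices denote inverses: $\phi_{-i}=\phi_i^{-1}$, $t_{-i}=t_i^{-1}$, and so on. Let $\cL(\phi)$ be the finite set of attracting laminations of $\phi$, and let $\cL_\cH(\phi)$ consist of those that are not carried by the subgroup system $\cH$.

\begin{definition}\label{def:wa}
A malnormal subgroup system $\cH$ is \emph{weakly admissible} for $\phi_1,\dots,\phi_k$ if:
\begin{enumerate}
\item[(W1)] $\phi_d$ permutes $\cL_\cH(\phi_d)$ for each $d\in D$;
\item[(W2)] for each $d\in D$, every nontrivial conjugacy class not carried by $\cH$ is weakly attracted under $\phi_d$ to an element of $\cL_\cH(\phi_d)$;
\item[(W3)] the sets $\cL_\cH(\phi_d)$, $d\in D$, are pairwise disjoint.
\end{enumerate}
It is \emph{proper} if $\cH\neq\{[\F]\}$. The empty system is allowed.
\end{definition}

Condition (W1) is automatic for rotationless automorphisms. The definition is modelled on the admissible systems of \cite{GG23}. The essential difference is that the $\phi_i$ are not asked to preserve $\cH$.

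\begin{theorem}\label{main}
Let $\phi_1,\dots,\phi_k\in\out$ be arbitrary. There is $N$ with the following property. Let $n_1,\dots,n_k\ge N$, $\psi_i=\phi_i^{n_i}$, $Q=\langle\psi_1,\dots,\psi_k\rangle$ and $E=E(\psi_1,\dots,\psi_k)$. Then the following are equivalent:
\begin{enumerate}
\item there is a proper weakly admissible system for $\psi_1,\dots,\psi_k$;
\item $E$ is relatively hyperbolic;
\item the $\psi_i$ freely generate $Q$, and $E_Q$ is relatively hyperbolic.
\end{enumerate}
If the $\phi_i$ have infinite order and no two have a common nontrivial power, these are also equivalent to:
\begin{enumerate}
\item[(4)] $E_Q$ is relatively hyperbolic.
\end{enumerate}
When \textup{(1)} holds, $E$ is hyperbolic relative to the fundamental groups of the components of an explicit finite graph of finitely generated free groups. These subgroups are parabolic in every relatively hyperbolic structure on $E$, and none of them is relatively hyperbolic.
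\end{theorem}

For rotationless $\phi_i$, condition (1) does not depend on the exponents and can be read as a condition on $\phi_1,\dots,\phi_k$. One consequence is that high powers of fully irreducible automorphisms without common powers \emph{always} give a relatively hyperbolic extension (Corollary \ref{cor:iwip}).

\subsection{From weak attraction to weakly admissible systems}
Only one system has to be tested in (1), because there is a least weakly admissible system $\cH^*$ (Section \ref{sec:least}). To find it, discard each attracting lamination of $\phi_d$ that lies in one of $\phi_{d'}$, $d'\ne d$. Take the malnormal closure of the nonattracting systems of the remaining laminations, discard the laminations that this closure carries, and repeat. The vertex groups in Theorem \ref{main} are the members of $\cH^*$.

\subsection{From weakly admissible systems to relative hyperbolicity}
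The combination theorem of Mj--Reeves \cite{MR08} needs edge maps that preserve the peripheral structure, and ours do not. We replace it with a criterion for \emph{cusp patterns}, in which the vertex group and the edge groups carry different subgroup systems (Definition \ref{def:pattern}). The criterion is a flaring inequality for $0$-chains. It needs no passage to powers, and it accounts for every relatively hyperbolic free-by-free group.

\begin{theorem}\label{nopowers}
For arbitrary $\psi_1,\dots,\psi_k\in\out$, the group $E(\psi_1,\dots,\psi_k)$ is relatively hyperbolic if and only if some proper cusp pattern flares. Given a relatively hyperbolic structure, the pattern can be chosen so that its peripheral subgroups are conjugate to free factors of the given ones.
\end{theorem}

\subsection{From relative hyperbolicity to weakly admissible systems}
For the converse in Theorem \ref{main} we follow flow lines of a train track map to the Bowditch boundary. This shows that each step in the construction of $\cH^*$ is forced, whether or not $Q$ is free.

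\begin{theorem}\label{anyQ}
Let $Q<\out$ be finitely generated with $E_Q$ relatively hyperbolic. Let $\phi_1,\dots,\phi_k\in Q$ have infinite order, no two having a common nontrivial power. Then they have a proper weakly admissible system, and all sufficiently high powers of them freely generate a free group.
\end{theorem}

We do not know whether the converse of Theorem \ref{anyQ} holds. Thus the answer to the Question given here is dynamical for high powers, is a flaring condition for general free $Q$, and is only a necessary condition for other $Q$.

\subsection{History and motivation}
For cyclic $Q$, hyperbolicity was characterized by Bestvina--Feighn and Brinkmann \cite{BF92,Br00}. Relative hyperbolicity was characterized by Gautero--Lustig, Dahmani--Li and Ghosh \cite{GL07,DL22,Gh23}, together with Hagen \cite{Ha19}. The use of high powers to obtain flaring goes back to Mosher \cite{Mo97} and Bestvina--Feighn--Handel \cite{BFH97}. Further hyperbolic extensions appear in \cite{DT18,Uy19,GMj22}.

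The closest earlier results are \cite{GG23} and its sequel \cite{GG24}. The sequel characterizes hyperbolicity for high powers, which is the case $\cH^*=\emptyset$. It also gives obstructions to cusp-preserving structures, and raises the problem of characterizing the failure of relative hyperbolicity. Meets of nonattracting systems are used in \cite{GG23} and \cite{DGGMU}. We take hallways from \cite{BF92}, the cone locus from \cite{MR08}, and the use of chains in place of discs from Gersten \cite{Ge96} and its relative versions \cite{GM08,MP16}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects background. Section \ref{sec:pattern} proves the combination theorem and the facts we need about a single automorphism. Section \ref{sec:suff} proves sufficiency in Theorem \ref{main} and constructs $\cH^*$. Section \ref{sec:nec} proves the converses and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

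\subsection{Malnormal subgroup systems}
Let $Y$ be the Cayley tree of $\F$ for a fixed basis, and let $Y_K$ be the minimal subtree of a nontrivial subgroup $K$. A \emph{line} is a bi-infinite geodesic. It is determined by its endpoints in $\partial\F$, so it can be realized in the universal cover $\tG$ of any marked graph $G$. Sets of lines are $\F$-invariant, and the \emph{closure} of a line is the closure of its $\F$-orbit.

A \emph{subgroup system} $\cK$ is a finite set of conjugacy classes of nontrivial finitely generated subgroups. The subgroups in these classes are its \emph{members}. It is \emph{malnormal} if its members are malnormal and distinct members intersect trivially. We write $\cK\sqsubset\cH$ if every member of $\cK$ lies in a member of $\cH$. The system \emph{carries} the conjugacy classes of the elements of its members $K$, and the lines contained in the trees $Y_K$. The carried lines form a closed set.

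If $\cK$ is malnormal, pullbacks of Stallings graphs give a number $b$ such that the trees of distinct members share no segment of length $b$. Hence a segment of length greater than $b$, or a line, lies in a single $Y_K$ as soon as each of its subsegments of length $b+1$ lies in the tree of some member. We call this \emph{bounded overlap}. It also holds for the minimal subtrees $\tG_K\subset\tG$.

\begin{lemma}\label{lem:subgroup}
If a malnormal system $\cK$ carries every nontrivial element of a subgroup $A\ne1$, then $A$ lies in a member of $\cK$. In particular $\cK$ is determined by the conjugacy classes it carries.
\end{lemma}

\begin{proof}
Suppose that nontrivial $a,a'\in A$ lie in distinct members $K,K'$. For large $n$ the axis of $a^na'^n$ shares a segment of length $b$ with each of the axes of $a$ and $a'$. The member containing $a^na'^n$ then equals both $K$ and $K'$, which is absurd.
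\end{proof}

Consider the following \emph{moves} on a finite list of nontrivial finitely generated subgroups of $\F$.
\begin{itemize}
\item If $A,B$ are different entries and $A\cap gBg^{-1}\ne1$, replace them by $\langle A,gBg^{-1}\rangle$.
\item If $g\notin A$ and $A\cap gAg^{-1}\neq1$, replace $A$ by $\langle A,g\rangle$.
\end{itemize}
The next lemma is a standard use of foldings; compare \cite{KM02}.

\begin{lemma}\label{lem:closure}
Each move lowers the total number of vertices of the Stallings graphs $Y_A/A$. Every maximal sequence of moves ends at the least malnormal system whose members contain the given subgroups, called their \emph{malnormal closure}.
\end{lemma}

\begin{proof}
The two minimal subtrees in a move intersect. So the new Stallings graph arises by identifying two distinct vertices and folding. When no move is possible, the list represents a malnormal system. If the entries lie in members of a malnormal system before a move, they still do after it.
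\end{proof}

\subsection{CT maps and attracting laminations}
Fix $p\ge1$ such that $\phi^p$ is rotationless for every $\phi\in\out$. Then $\phi^p$ is represented by a CT map $f\colon G\to G$ \cite[\S4]{FH11}. Write $f_\#$ for $f$ followed by tightening. Finite paths in $G$ have their endpoints at vertices. A \emph{splitting} of a path or circuit is a decomposition into subpaths, its \emph{terms}, between which no cancellation occurs under iteration of $f_\#$. A splitting is \emph{complete} if every term is one of the following:
\begin{itemize}
\item an edge of an exponentially growing (EG) or non-exponentially growing (NEG) stratum;
\item an indivisible Nielsen path, which is fixed by $f_\#$;
\item an exceptional path $ew^q\bar e'$, where $w$ is a closed Nielsen path and $e,e'$ are NEG edges with $f(e)=ew^a$ and $f(e')=e'w^{a'}$;
\item one of finitely many paths in zero strata, whose height is lowered by $f_\#$.
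\end{itemize}
Exceptional paths grow at most linearly.

Each $\Lambda\in\cL(\phi)$ is the closure of a birecurrent, nonperiodic \emph{generic leaf}, whose finite subpaths we call \emph{leaf segments}. The set $\cL(\phi)$ is permuted by $\phi$ and fixed pointwise by $\phi^p$. A path or circuit $\sigma$ is \emph{(weakly) attracted} to $\Lambda$ if every leaf segment occurs in $f^m_\#(\sigma)$ for all large $m$. Neither $\cL(\phi)$ nor the attraction of conjugacy classes changes when $\phi$ is replaced by a positive power. We use the following facts from \cite[\S4]{FH11} and \cite[\S3.1, \S4.2]{BFH00}; see also \cite[Part I]{HM20}.
\begin{enumerate}
\item[(T1)] For every path or circuit $\sigma$, $f^m_\#(\sigma)$ is completely split for all large $m$.
\item[(T2)] An NEG stratum is a single edge $e$, and $f(e)=e\cdot u$ is a splitting in which $u$ is trivial or a closed path of lower height.
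\item[(T3)] The EG strata correspond bijectively to $\cL(\phi)$. If $e$ is an edge of the stratum of $\Lambda$, then $e$ is attracted to $\Lambda$ and each $f^m_\#(e)$ is a leaf segment.
\item[(T4)] There is a leaf segment of $\Lambda$ such that every path or circuit containing it is attracted to $\Lambda$. If $\sigma$ is attracted to $\Lambda$, then some $f^m_\#(\sigma)$ splits with an edge of the stratum of $\Lambda$ as a term. In particular $\sigma$ grows exponentially.
\end{enumerate}
By (T4) and recurrence, large iterates of an attracted circuit contain two disjoint copies of any given leaf segment. One copy survives when the circuit is cut at a point. This gives:
\begin{enumerate}
\item[(T5)] Let $[g]$ be attracted to $\Lambda$ and let $\gamma$ be a leaf segment. For large $m$, every path $[x,g'x]\subset\tG$ with $g'\in\phi^{pm}[g]$ contains a lift of $\gamma$.
\end{enumerate}

\subsection{Nonattracting subgroup systems}
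For each $\Lambda\in\cL(\phi)$ there is a malnormal subgroup system that carries exactly the conjugacy classes not attracted to $\Lambda$ \cite[Theorem F and Part III, \S1]{HM20}. The nontrivial intersections of members of two malnormal systems form a malnormal system, their \emph{meet}. So for each $\cL\subset\cL(\phi)$ there is a malnormal system
\[\cK(\phi,\cL)\]
that carries exactly the classes attracted to no element of $\cL$. We put $\cK(\phi,\emptyset)=\{[\F]\}$. By Lemma \ref{lem:subgroup}, $\cK(\phi,\cL)$ is $\phi$-invariant if $\cL$ is.

\subsection{Relative hyperbolicity}
Let $\Gamma$ be finitely generated and hyperbolic relative to $\cP$. A subgroup is \emph{parabolic} if it is conjugate into a member of $\cP$. We use the following standard facts; see \cite{Bow12,Hr10,Tu94}.
\begin{enumerate}
\item[(R1)] Conjugates $gPg^{-1}$ belonging to distinct cosets $gP$, $P\in\cP$, have finite intersection. So if an infinite normal subgroup is parabolic, then $\Gamma\in\cP$.
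\item[(R2)] If $s$ has infinite order, then $s^j$ converges to a point $s^+$ of the Bowditch boundary $\partial\Gamma$. Either $s$ is parabolic, $s^+$ is its only fixed point and the stabilizer of $s^+$ is parabolic; or $s$ is loxodromic and has two fixed points, with virtually cyclic stabilizers. A torsion-free subgroup all of whose elements are parabolic is parabolic.
\item[(R3)] Sequences $a_n,b_n\in\Gamma$ that converge to points of $\partial\Gamma$ have the same limit in each of these cases:
(i) $d(a_n,b_n)$ is bounded;
(ii) for each $n$, $a_n$ and $b_n$ lie in a common left coset of a member of $\cP$;
(iii) $a_n$ and $b_n$ are joined by uniform quasigeodesics of the Cayley graph that eventually miss every finite set.
\item[(R4)] If each $P\in\cP$ is hyperbolic relative to $\cP_P$, then $\Gamma$ is hyperbolic relative to $\bigcup\cP_P$ \cite[Corollary 1.14]{DS05}.
\end{enumerate}
Case (ii) of (R3) holds because the horoballs of a cusped space are uniformly quasiconvex and locally finite, and each has one limit point. In case (iii) the quasigeodesics have Floyd length tending to $0$ for every exponential scaling function. For some such function, the identity of $\Gamma$ extends continuously from the Floyd completion to $\Gamma\cup\partial\Gamma$ \cite{Ger12}.

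All chains have integer coefficients, and $|c|$ denotes the $\ell^1$-norm. A $\Gamma$-graph has \emph{linear fillings} if there are finitely many $1$-cycles and a constant $C$ such that every $1$-cycle $\zeta$ is a signed sum of at most $C|\zeta|$ translates of them.

\begin{lemma}\label{lem:MP}
Let a finitely generated torsion-free group $\Gamma$ act on a connected graph $X$ with finitely many orbits of edges and trivial edge stabilizers. Let $\cP$ consist of the stabilizers of one vertex from each orbit with nontrivial stabilizer. Then $\Gamma$ is hyperbolic relative to $\cP$ if and only if $X$ has linear fillings.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.10]{MP16}, $\Gamma$ is hyperbolic relative to $\cP$ if and only if some such graph $X'$ is the $1$-skeleton of a cocompact $\Gamma$-complex with a linear homological isoperimetric inequality over $\mathbb Z$. This means that $X'$ has linear fillings. It remains to transfer linear fillings from $X'$ to $X$.

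Choose equivariant maps $\alpha\colon X\to X'$ and $\beta\colon X'\to X$ that send edges to edge paths and are mutually inverse on vertices with nontrivial stabilizer. Choose equivariantly a path $h(v)$ from $\beta\alpha(v)$ to $v$, constant if $v$ has nontrivial stabilizer. The cycles $\rho(e)=e-\beta\alpha(e)-h(\partial e)$ fall into finitely many orbits, and every cycle $\zeta$ of $X$ equals $\beta(\alpha\zeta)+\sum_e\zeta(e)\rho(e)$. Now fill $\alpha\zeta$ in $X'$.
\end{proof}

\section{Cusp patterns, flaring and relative hyperbolicity in free-by-cyclic groups}\label{sec:pattern}

\subsection{Cusp patterns and a combination theorem}
For a malnormal system $\cK$, form the graph $\hY_\cK$ by adding to $Y$ a \emph{cone vertex} $K$ for each member $K$, joined to every vertex of $Y_K$. The group $\F$ acts on cone vertices by conjugation. A $0$-chain $z$ is \emph{reduced} if its coefficients sum to $0$. For such $z$ put
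\[\|z\|_\cK=\min\{|c|:\partial c=z\},\]
and let $|z|_\F$ be the $\ell^1$-norm of the part of $z$ supported on $\F$. If $\cK\sqsubset\cH$, the identity of $Y$ extends to an equivariant graph map $\iota\colon\hY_\cK\to\hY_\cH$. An automorphism $\Psi$ maps the vertices of $\hY_\cK$ bijectively to those of $\hY_{\Psi(\cK)}$.

Fix $\psi_1,\dots,\psi_k$ with lifts $\Psi_i$, and let $E=E(\psi_1,\dots,\psi_k)$.

\begin{definition}\label{def:pattern}
A \emph{cusp pattern} consists of malnormal systems $\cH$ and $\cK_d\sqsubset\cH$, $d\in D$, with $\psi_d(\cK_d)=\cK_{-d}$. It is \emph{proper} if $\cH\ne\{[\F]\}$. Write $\|\cdot\|_d$ for $\|\cdot\|_{\cK_d}$.

A \emph{hallway} is a family $z=(z_{q,d})_{q\in W,\,d\in D}$ of reduced $0$-chains $z_{q,d}$ in $\hY_{\cK_d}$, almost all zero, such that $z_{qt_d,-d}=-\Psi_d(z_{q,d})$. Put
\[\mathrm{Area}(z)=\sum_{q,d}\|z_{q,d}\|_d,\qquad
\mathrm{Per}(z)=\sum_q\Big\|\sum_d\iota z_{q,d}\Big\|_\cH+\sum_{q,d}|z_{q,d}|_\F .\]
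The pattern \emph{flares} if there is $C$ with $\mathrm{Area}(z)\le C\,\mathrm{Per}(z)$ for all hallways $z$.
\end{definition}

A pattern determines a connected graph $X$. Take a copy $\{q\}\times\hY_\cH$, called a \emph{fiber}, for each $q\in W$. For each vertex $x$ of $\hY_{\cK_d}$ add a \emph{horizontal} edge $(q,d,x)$ from $(q,\iota x)$ to $(qt_d,\iota\Psi_dx)$, whose reverse is $(qt_d,-d,\Psi_dx)$. Let $W$ act on the first coordinate, and let $g\in\F$ act over $q$ as $q^{-1}gq$. This is a cocompact action of $E$, and $X$ projects equivariantly to the Cayley tree $T$ of $W$.

The \emph{cone locus} $\cC\subset X$ consists of the cone vertices and the horizontal edges $(q,d,x)$ with $x$ a cone vertex. The \emph{peripheral subgroups} of the pattern are the stabilizers of the components of $\cC$, one from each orbit. The quotient $\cC/E$ is a finite graph of groups. It has a vertex with group $H$ for each $[H]\in\cH$. It has an edge with group $K$ for each $i>0$ and $[K]\in\cK_i$, attached up to conjugacy by the inclusion and by $\Psi_i$. When $\cC$ is a forest, the peripheral subgroups are the fundamental groups of the components of this graph of groups.

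\begin{theorem}[Combination theorem]\label{thm:comb}
A cusp pattern flares if and only if $\cC$ is a forest and $E$ is hyperbolic relative to the peripheral subgroups of the pattern. If a proper pattern flares, its peripheral subgroups are proper.
\end{theorem}

\begin{proof}
For a $1$-cycle $\zeta$ of $X$, let $|\zeta|'$ be its $\ell^1$-norm outside $\cC$, and put $z_{q,d}(\zeta)=\sum_x\zeta(q,d,x)\,x$. These chains are reduced because each edge of $T$ separates, so they form a hallway $z(\zeta)$. The part of $\zeta$ in the fiber over $q$ has boundary $\sum_d\iota z_{q,d}$. Hence $\mathrm{Per}(z(\zeta))\le2|\zeta|'$. Conversely, choosing chains of least norm in the fibers shows that every hallway $z$ equals $z(\zeta)$ for a cycle with $|\zeta|'\le\mathrm{Per}(z)$. So flaring is equivalent to an inequality
\begin{equation}\label{eq:area}
\mathrm{Area}(z(\zeta))\le C|\zeta|'\quad\text{for all cycles }\zeta .
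\end{equation}
Let $\bar X$ be obtained by collapsing each component of $\cC$ to a point. Its edge stabilizers are trivial. If $\cC$ is a forest, the cycles of $X$ and of $\bar X$ correspond bijectively, and $|\cdot|'$ becomes the $\ell^1$-norm.

Assume \eqref{eq:area}. A cycle in $\cC$ has $z(\zeta)=0$, so it is zero. Thus $\cC$ is a forest. For $q\in W$, $i>0$ and an edge $\epsilon$ of $\hY_{\cK_i}$, form a \emph{square}: the cycle made of $\iota\epsilon$ over $q$, the two horizontal edges at the ends of $\epsilon$, and a path in the fiber over $qt_i$. Choose the paths equivariantly, so that there are finitely many orbits of squares.

Given $\zeta$, write each $z_{q,i}(\zeta)$ as the boundary of a chain of least norm, and subtract the corresponding squares from $\zeta$. This uses at most $C|\zeta|'$ squares and removes all horizontal edges. What remains is a sum of cycles in fibers, of total norm at most a constant times $|\zeta|'$. The fibers have linear fillings by Lemma \ref{lem:MP}, since $\F$ is hyperbolic relative to $\cH$ \cite[Theorem 7.11]{Bow12}. So $\bar X$ has linear fillings, and Lemma \ref{lem:MP} gives relative hyperbolicity.

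Conversely, suppose that $\cC$ is a forest and $E$ is hyperbolic relative to the peripheral subgroups. Then $\bar X$ has linear fillings. The function $\zeta\mapsto\mathrm{Area}(z(\zeta))$ is finite, subadditive and $E$-invariant, so \eqref{eq:area} follows.

Finally, suppose that $E$ preserves a component of the forest $\cC$. If some element of $\F$ acts hyperbolically on it, the minimal subtree of $\F$ is $E$-invariant and $\F$-cocompact. Its image in $T$ is then finite and $W$-invariant, which is impossible. So the finitely generated group $\F$ fixes a vertex, and $\cH=\{[\F]\}$.
\end{proof}

\subsection{Limits of tiles}\label{sec:tiles}
Let $\phi\in\out$ have lift $\Phi$, and let $f\colon G\to G$ be a CT map for $\phi^p$. Put $\Theta=\Phi^p$, and let $\tf$ be the lift with $\tf(gx)=\Theta(g)\tf(x)$. Fix an equivariant quasi-isometry $\pi\colon\tG\to\F$ and a vertex $o$ with $\pi(o)=1$.

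A \emph{tile} is a path $f^m_\#(e)$, or a lift of one, where $m\ge0$ and $e$ is \emph{any} edge of $G$. Let $Z(\phi)$ be the closed set of lines all of whose finite subpaths lie in tiles. By (T3) it contains every attracting lamination. Let $\cW(\phi)$ be the set of subsegments, with either orientation, of the geodesics $[\pi x,\pi y]\subset Y$ for which $[x,y]$ is a tile. Since $\pi$ extends continuously to the boundary, a line of $Y$ whose finite subsegments all belong to $\cW(\phi)$ lies in $Z(\phi)$.

\begin{lemma}[Attraction for limits of tiles]\label{lem:limit}
Let $\cL\subset\cL(\phi)$ and $\ell\in Z(\phi)$. Either $\ell$ is carried by $\cK(\phi,\cL)$, or the closure of $\ell$ contains an element of $\cL$.
\end{lemma}

\begin{proof}
Call a finite path \emph{quiet} if it is attracted to no element of $\cL$. Write $x\sim y$ for vertices of $\tG$ if $[x,y]$ is quiet. This relation is transitive. Indeed, if $[x,z]$ is attracted to $\Lambda$, some iterate of it contains two disjoint copies of the segment from (T4). One copy lies in the corresponding iterate of $[x,y]$ or of $[y,z]$.

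The relation is $\F$-invariant. So there are finitely many orbits of classes, and each class is a finite union of orbits of its stabilizer $A$. By (T4) and (T5), no element of $A$ is attracted to an element of $\cL$. By Lemma \ref{lem:subgroup}, $A$ is trivial or lies in a member $K$ of $\cK(\phi,\cL)$. Hence each class has uniformly bounded diameter or lies uniformly close to some $\tG_K$. We conclude that a quiet path, after deletion of end segments of uniformly bounded length, is empty or lies in some $\tG_K$.

Suppose that the closure of $\ell$ contains no element of $\cL$. For each $\Lambda\in\cL$ choose a leaf segment $\gamma_\Lambda$ that does not occur in $\ell$. Nielsen paths and exceptional paths are quiet, so only finitely many possible terms $\tau$ of complete splittings are not quiet. Choose $j$ so that, for each of these, $f^j_\#(\tau)$ contains some $\gamma_\Lambda$. Let $L$ bound the lengths of these paths $f^j_\#(\tau)$.

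A sufficiently long subpath $\sigma$ of $\ell$ lies in a tile $f^m_\#(e)$ with $m$ so large that $f^{m-j}_\#(e)$ has a complete splitting $\tau_1\cdots\tau_r$. If $\tau_i$ is not quiet, then $f^j_\#(\tau_i)$ is not contained in $\sigma$. So $\sigma$, with $L$ edges removed at each end, lies in the $f^j_\#$-image of a concatenation of quiet terms. That image is quiet. It follows that every finite subpath of $\ell$ lies in some $\tG_K$. By bounded overlap, $\ell$ is carried by $\cK(\phi,\cL)$.
\end{proof}

In the next lemma it is essential that $C$ does not depend on $m$.

\begin{lemma}[Tile decomposition]\label{lem:tile}
Let $\cK$ be a $\phi$-invariant malnormal system. There are constants $C$ and $c_0,c_1,\dots$ such that, for each $m\ge0$, every reduced $0$-chain $z$ in $\hY_\cK$ is the boundary of a sum of at most
\[C\|\Phi^{-pm}z\|_\cK+c_m|z|_\F\]
terms, each an oriented edge of $\hY_\cK$ or a segment in $\cW(\phi)$.
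\end{lemma}

\begin{proof}
Define $h(x)=\pi(\tf^m(xo))=\Theta^m(x)\pi(\tf^mo)$ for $x\in\F$, and $h(K)=\Theta^m(K)$ for cone vertices. Let $c_m$ be the word length of $\pi(\tf^mo)$, and put $w=\Theta^{-m}z$. Then $z-h(w)$ bounds a sum of at most $c_m|z|_\F$ edges. So it suffices to show that, for each edge $\epsilon$, the chain $h(\partial\epsilon)$ bounds a sum of at most $C$ terms.

For $x,y\in\F$, the segment $[h(x),h(y)]$ is covered by $d_{\tG}(xo,yo)$ elements of $\cW(\phi)$. Hence each of its subsegments is a concatenation of at most that many elements. This handles the edges of $Y$.

Let $\epsilon$ join $x$ to $K$. There are finitely many orbits of such edges, so some nontrivial $a\in K$ moves $x$ a uniformly bounded distance. The segment $[h(x),h(ax)]=[h(x),\Theta^m(a)h(x)]$ meets the axis of $\Theta^m(a)$ in a vertex $u$, and $u\in Y_{h(K)}$. Use $[h(x),u]$ and the edge from $u$ to $h(K)$.
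\end{proof}

\subsection{Free-by-cyclic relatively hyperbolic extensions}
The first assertion below is a version of \cite[Theorem 1.2]{GG23}. We deduce it from the theorem on polynomially growing subgroups, so that $\phi$ need not be rotationless.

\begin{proposition}\label{prop:cyclic}
Let $\cL\subset\cL(\phi)$ be $\phi$-invariant, and suppose that $\cK=\cK(\phi,\cL)$ carries no element of $\cL$. Then $M=\F\rtimes_\Phi\langle t\rangle$ is hyperbolic relative to the normalizers $N_M(K)$ of the members of $\cK$, taken up to conjugacy. Moreover, there is $C_0$ such that for all $n\ge1$ and all reduced $0$-chains $z$ in $\hY_\cK$,
\begin{equation}\label{eq:block}
\sum_{j=0}^{n-1}\|\Phi^jz\|_\cK\le C_0\big(\|z\|_\cK+\|\Phi^nz\|_\cK+n|z|_\F\big).
\end{equation}
\end{proposition}

\begin{proof}
By \cite{GL07,DL22,Gh23}, $M$ is hyperbolic relative to finitely many subgroups $A\rtimes\langle s\rangle$, where $1\ne A<\F$ and the conjugacy classes of elements of $A$ grow polynomially. By (T4) and Lemma \ref{lem:subgroup}, $A$ lies in a member $K$, and malnormality gives $A\rtimes\langle s\rangle<N_M(K)$. By \cite[Theorem 1.1]{Ya14}, such an enlargement of a peripheral structure is again a peripheral structure if its subgroups are relatively quasiconvex and form a malnormal family. Undistorted subgroups are relatively quasiconvex \cite[Theorem 1.5]{Hr10}.

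\emph{Undistortedness.} We use Mitra's retraction \cite{Mi98}. Let $\mathrm{pr}_j$ be the nearest point projection of $Y$ to $Y_{\Phi^j(K)}$. The quasi-isometry $\Phi$ sends $Y_{\Phi^j(K)}$ to within uniformly bounded Hausdorff distance of $Y_{\Phi^{j+1}(K)}$, so $\Phi\circ\mathrm{pr}_j$ is uniformly close to $\mathrm{pr}_{j+1}\circ\Phi$. Thus $t^jx\mapsto t^j\mathrm{pr}_j(x)$ is a coarsely Lipschitz retraction of $M$. The group $N_M(K)$ acts cocompactly on its image, because $\cK$ is finite.

\emph{Malnormality.} Suppose that $s\neq1$ normalizes distinct members $K,K'$. Then $s\notin\F$, so a power of $s$ induces an automorphism $\Theta'$ that represents a positive power of $\phi^p$. If $g$ is a product of $r$ elements of $K\cup K'$, then so is $\Theta'^m(g)$. Hence $[o,\Theta'^m(g)o]$ is a concatenation of boundedly many subpaths, independently of $m$, each of which is an edge or lies in the tree of a member.

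Each $\Lambda\in\cL$ has a leaf segment that lies in no such tree. By recurrence, it has leaf segments containing arbitrarily many disjoint copies of this one. So $[g]$ is not attracted to $\Lambda$, by (T5). Lemma \ref{lem:subgroup} now puts $\langle K,K'\rangle$ in one member, a contradiction. This proves the first assertion.

Consider the pattern $\cH=\cK_1=\cK_{-1}=\cK$ for $M$. Its cone locus is a disjoint union of lines with stabilizers $N_M(K)$, so it flares by Theorem \ref{thm:comb}. Inequality \eqref{eq:block} follows from flaring of the hallway with $z_{t^j,1}=\Phi^jz$ for $0\le j<n$ and $z_{t^j,1}=0$ otherwise.
\end{proof}

\section{Relatively hyperbolic free-by-free groups from weakly admissible systems}\label{sec:suff}

Let $\cH$ be weakly admissible for $\phi_1,\dots,\phi_k$. Choose lifts $\Phi_i$ and put
\[\cK_d=\cK(\phi_d,\cL_\cH(\phi_d)).\]
By (W1), $\cK_d$ is $\phi_d$-invariant, and by (W2), $\cK_d\sqsubset\cH$. A conjugacy class whose whole $\phi_d$-orbit is carried by $\cH$ is attracted to no element of $\cL_\cH(\phi_d)$, since the carried lines form a closed set. So $\cK_d$ carries exactly these classes, and therefore $\cK_d=\cK_{-d}$. Thus $(\cH,(\cK_d))$ is a cusp pattern for any positive powers of the $\phi_i$. We call it the \emph{pattern of $\cH$}.

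\subsection{Stretching at a vertex}

\begin{lemma}[Independence]\label{lem:indep}
Let $\ell\in Z(\phi_d)$. If $\ell$ is carried by $\cH$, or lies in $Z(\phi_{d'})$ for some $d'\ne d$, then $\ell$ is carried by $\cK_d$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:limit}, the closure of $\ell$ contains an element of $\cL_\cH(\phi_d)$. Then $\cH$ does not carry $\ell$, so $\ell\in Z(\phi_{d'})$. Among the elements of $\cL_\cH(\phi_d)\cup\cL_\cH(\phi_{d'})$ contained in the closed set $Z(\phi_d)\cap Z(\phi_{d'})$, choose one, $\Lambda$, that is minimal under inclusion. Its generic leaf is carried by neither $\cK_d$ nor $\cK_{d'}$. By Lemma \ref{lem:limit}, $\Lambda$ contains an element of $\cL_\cH(\phi_d)$ and an element of $\cL_\cH(\phi_{d'})$. By minimality both equal $\Lambda$, contradicting (W3).
\end{proof}

\begin{lemma}\label{lem:B}
There is $B\ge1$ with the following property. If $\sigma\in\cW(\phi_d)$ lies in $Y_H$ for a member $H$ of $\cH$, or belongs to $\cW(\phi_{d'})$ for some $d'\ne d$, then $\|\partial\sigma\|_d\le B$.
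\end{lemma}

\begin{proof}
Suppose that for some $d$ there are such segments $\sigma_n$ with $\|\partial\sigma_n\|_d>2n+b+2$, where $b$ is the overlap constant of $\cK_d$. After $n$ edges are removed at each end, what remains has length greater than $b+1$ and lies in the tree of no member of $\cK_d$. By bounded overlap, it has a subsegment of length $b+1$ that lies in no such tree. Translate this subsegment to start at $1$. A subsequence of the $\sigma_n$ then converges to a line $\ell\in Z(\phi_d)$ that is not carried by $\cK_d$. This line is carried by $\cH$ or lies in some $Z(\phi_{d'})$, contradicting Lemma \ref{lem:indep}.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Suppose that $n$ oriented segments in a tree have total boundary $0$. Then they can be subdivided so that the pieces form at most $2n$ pairs, each consisting of one segment with its two orientations.
\end{lemma}

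\begin{proof}
Arrange the segments as the sides of closed edge paths. A nontrivial closed path in a tree backtracks, necessarily at a corner between two sides. At such a corner, cancel the longest possible pair of subsegments of those two sides. Either a side disappears or the corner stops backtracking. In both cases the number of sides plus the number of backtracking corners decreases. Initially this number is at most $2n$.
\end{proof}

The next inequality takes the place of the three-out-of-four stretch property of \cite{Mo97,BFH97,GG23}. Let $c_m$ be the largest of the constants given by Lemma \ref{lem:tile} for the pairs $(\phi_d,\cK_d)$.

\begin{proposition}[Stretching at a vertex]\label{prop:vertex}
There is $C_1$ such that, for all reduced $0$-chains $z_d$ in $\hY_{\cK_d}$ and all integers $m_d\ge0$ $(d\in D)$,
\[\sum_d\|z_d\|_d\le C_1\Big(\Big\|\sum_d\iota z_d\Big\|_\cH+\sum_d\|\Phi_d^{pm_d}z_d\|_d+\sum_dc_{m_d}|z_d|_\F\Big).\]
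\end{proposition}

\begin{proof}
Write $z_d=\partial\gamma_d$, where $\gamma_d$ is the sum given by Lemma \ref{lem:tile} for $\phi_{-d}$ and $m_d$. Write $\sum_d\iota z_d=\partial\beta$, where $\beta$ is a sum of the least possible number of edges of $\hY_\cH$. Let $n$ be the total number of terms in $\beta$ and the $\gamma_d$. It suffices to prove that $\sum_d\|z_d\|_d\le(4B+1)n$.

Give the label $d$ to the terms of $\gamma_d$ that belong to $\cW(\phi_{-d})$, and let $\alpha_d$ be their sum. The other terms are edges, so
\[\sum_d\|z_d\|_d\le n+\sum_d\|\partial\alpha_d\|_d .\]
The sum $\sum_d\iota\gamma_d-\beta$ is a cycle. At each cone vertex $H$, match its incoming edges with its outgoing edges, and replace each matched pair by a segment of $Y_H$. We obtain at most $n$ segments of $Y$ with total boundary $0$. Each unlabelled one is a single edge or lies in some $Y_H$.

Apply Lemma \ref{lem:cancel}. A pair whose pieces both have label $d$ contributes nothing to $\alpha_d$. In any other pair, a piece $\sigma$ with label $d$ has $\|\partial\sigma\|_d\le B$, by Lemma \ref{lem:B} and the equality $\cK_{-d}=\cK_d$. There are at most $4n$ pieces, so $\sum_d\|\partial\alpha_d\|_d\le4Bn$.
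\end{proof}

\subsection{Relatively hyperbolic extensions}

\begin{theorem}\label{thm:suff}
Let $\cH$ be weakly admissible for $\phi_1,\dots,\phi_k$. There is $N$ such that, for all $n_i\ge N$, the pattern of $\cH$ for $\phi_1^{n_1},\dots,\phi_k^{n_k}$ flares. Consequently $E(\phi_1^{n_1},\dots,\phi_k^{n_k})$ is hyperbolic relative to the peripheral subgroups of this pattern, and these are proper if $\cH$ is.
\end{theorem}

\begin{proof}
Proposition \ref{prop:cyclic} applies to each pair $(\phi_d,\cL_\cH(\phi_d))$. Let $C_0$ serve for all of them, and take $N\ge4pC_0C_1$. Put $n_{-i}=n_i$ and $\Psi_d=\Phi_d^{n_d}$, and let $c$ be the maximum of the $c_m$ with $m\le\max n_i$.

Let $z$ be a hallway. At least $n_d/p$ of the integers $0\le j<n_d$ are multiples of $p$. So by \eqref{eq:block}, for each $(q,d)$ there is $m<n_d$ with
\[\|\Phi_d^{pm}z_{q,d}\|_d\le\frac{pC_0}{N}\big(\|z_{q,d}\|_d+\|\Psi_dz_{q,d}\|_d\big)+pC_0|z_{q,d}|_\F .\]
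Apply Proposition \ref{prop:vertex} at each $q$ with these exponents, and sum over $q$. Since $\sum_{q,d}\|\Psi_dz_{q,d}\|_d=\mathrm{Area}(z)$, we get
\[\mathrm{Area}(z)\le\frac{2pC_0C_1}{N}\mathrm{Area}(z)+C_1(1+pC_0+c)\,\mathrm{Per}(z).\]
The first coefficient is at most $1/2$, so the pattern flares. The rest is Theorem \ref{thm:comb}.
\end{proof}

If every $\phi_i$ fixes every $[H]\in\cH$, then $\cK_d=\cH$ and the peripheral subgroups are the groups $H\rtimes W$. This is the cusp-preserving case of \cite{GG23}. The next corollary includes the collections of fully irreducible automorphisms for which \cite{GG24} rules out such a structure.

\begin{corollary}\label{cor:iwip}
Let $\phi_1,\dots,\phi_k$ be fully irreducible, no two having a common nontrivial power. For all large $n_i$, the group $E(\phi_1^{n_1},\dots,\phi_k^{n_k})$ is hyperbolic relative to groups of the form $\langle c\rangle\rtimes F_j$. There is one for each conjugacy class $[\langle c\rangle]$ of boundary subgroups of the geometric $\phi_i$, and $F_j$ is free of rank equal to the number of $\phi_i$ with that boundary subgroup.
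\end{corollary}

\begin{proof}
A fully irreducible automorphism has one attracting and one repelling lamination. These are distinct and have virtually cyclic stabilizers \cite{BFH97}. Their nonattracting system is empty in the atoroidal case. Otherwise it is $\{[\langle c\rangle]\}$, where the boundary curve $c$ generates a maximal cyclic subgroup \cite{BH92,HM20}. The distinct classes $[\langle c\rangle]$ form a malnormal system that carries only periodic lines. It is therefore weakly admissible, and Theorem \ref{thm:suff} applies.
\end{proof}

\begin{example}
Let $S$ be a compact orientable surface of genus at least $3$ with one boundary component. Let $a,b,c$ be simple closed curves with connected complement, where $b$ and $c$ are disjoint and each meets $a$ once. Let $S_1,S_2,S_0$ be regular neighborhoods of $a\cup b$, $a\cup c$ and $a\cup b\cup c$. Let $\phi_i$, $i=1,2$, be the identity on $S_i$ and pseudo-Anosov on the complement.

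The four laminations are distinct, and each fills the complement of $S_1$ or of $S_2$. So $\{[\pi_1S_0],[\pi_1\partial S]\}$ is weakly admissible, although it is not invariant. Here $\cK_i=\{[\pi_1S_i],[\pi_1\partial S]\}$. For high powers the extension is hyperbolic relative to $\mathbb Z\times F_2$ and the right-angled Artin group
\[\langle a,b,c,s_1,s_2\mid[s_1,a],[s_1,b],[s_2,a],[s_2,c]\rangle .\]
\end{example}

\subsection{Construction of the least weakly admissible system}\label{sec:least}
Let $\phi_1,\dots,\phi_k$ be arbitrary. Let $\cS_d^0$ be the union of the $\phi_d$-orbits of those $\Lambda\in\cL(\phi_d)$ that are contained in an element of $\cL(\phi_{d'})$ for some $d'\ne d$. For $j\ge0$ define:
\begin{itemize}
\item $\cH^j$, the malnormal closure of the systems $\cK(\phi_d,\cL(\phi_d)\smallsetminus\cS_d^j)$, $d\in D$;
\item $\cS_d^{j+1}$, the union of $\cS_d^j$ with the $\phi_d$-orbits of the elements of $\cL(\phi_d)$ carried by $\cH^j$.
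\end{itemize}
After at most $\sum_d|\cL(\phi_d)|$ steps these stabilize, at sets $\cS_d$ and a system $\cH^*$.

\begin{proposition}\label{prop:least}
The system $\cH^*$ is weakly admissible, and $\cH^*\sqsubset\cH$ for every weakly admissible $\cH$.
\end{proposition}

\begin{proof}
Put $\cL_d=\cL(\phi_d)\smallsetminus\cS_d$. By stabilization, $\cH^*$ carries no element of $\cL_d$. By construction, an element of $\cL(\phi_d)$ that is contained in an element of $\cS_d$ belongs to $\cS_d$. So by Lemma \ref{lem:limit}, every element of $\cS_d$ is carried by $\cK(\phi_d,\cL_d)\sqsubset\cH^*$. Hence $\cL_{\cH^*}(\phi_d)=\cL_d$, and (W1)--(W3) follow from the construction.

Let $\cH$ be weakly admissible. By Lemma \ref{lem:indep} and (W1), $\cS_d^0$ is disjoint from $\cL_\cH(\phi_d)$. Suppose that $\cS_d^j$ is disjoint from $\cL_\cH(\phi_d)$ for all $d$. Then $\cH^j\sqsubset\cH$, by (W2) and Lemmas \ref{lem:subgroup} and \ref{lem:closure}. By (W1), $\cS_d^{j+1}$ is again disjoint from $\cL_\cH(\phi_d)$. Induction gives $\cH^*\sqsubset\cH$.
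\end{proof}

\section{From relatively hyperbolic extensions to weakly admissible systems}\label{sec:nec}

\subsection{The least system is parabolic}
Let $\Gamma$ be a finitely generated relatively hyperbolic group that contains $\F$ as a normal subgroup. A bar denotes the image in $\Gamma/\F$. An element $s\in\Gamma$ \emph{induces} the automorphism $x\mapsto s^{-1}xs$ of $\F$ and its outer class. Call $s,s'$ \emph{divergent} if no positive power of $\bar s$ equals a positive power of $\bar s'$.

\begin{theorem}\label{thm:nec}
Let $t_1,\dots,t_k\in\Gamma$ induce $\phi_1,\dots,\phi_k$, and suppose that $t_d$ and $t_{d'}$ are divergent for all $d\neq d'$ in $D$. Then every member of $\cH^*$ is parabolic. In particular $\cH^*$ is proper.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:collapse}
Let $s\in\Gamma$ induce $\phi$, with $\bar s$ of infinite order, and let $\cL\subset\cL(\phi)$. Suppose that each $\Lambda\in\cL(\phi)\smallsetminus\cL$ satisfies one of the following:
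\begin{enumerate}
\item[(a)] $\Lambda$ is carried by a finitely generated parabolic subgroup of $\F$;
\item[(b)] $\Lambda$ is contained in an attracting lamination of the outer automorphism induced by some $s'\in\Gamma$, where $s$ and $s'$ are divergent.
\end{enumerate}
Then every member of $\cK(\phi,\cL)$ is parabolic.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:tiles}, with $t=s^p$ inducing $\Theta$. The \emph{flow line} of $x\in\tG$ is the sequence
\[\xi_n(x)=t^n\pi(\tf^nx)\in\Gamma,\qquad n\ge0 .\]
It satisfies $\xi_n(gx)=g\xi_n(x)$ for $g\in\F$, and $\xi_n(\tf x)=t^{-1}\xi_{n+1}(x)$. By cocompactness, the steps $\xi_n(x)^{-1}\xi_{n+1}(x)$ lie in a fixed finite set.

If $x$ is a vertex, then $\tf^{a+r}x=g\tf^ax$ for some $a\ge0$, $r>0$ and $g\in\F$. For $n\ge a$ this gives $\xi_{n+r}(x)=s_x\xi_n(x)$, where $s_x=t^{a+r}gt^{-a}\in t^r\F$. So $\xi_n(x)$ converges to $\omega(x):=s_x^+\in\partial\Gamma$, and
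\[\omega(gx)=g\,\omega(x),\qquad\omega(\tf x)=t^{-1}\omega(x).\]
Call a path in $G$ \emph{collapsed} if $\omega$ takes the same value at the two ends of a lift. Concatenations of collapsed paths are collapsed, and $\sigma$ is collapsed if and only if $f_\#(\sigma)$ is. Nielsen paths are collapsed, by (R3)(i).

\smallskip
\emph{Step 1: an NEG edge $e$ with $f(e)=e\cdot u$ is collapsed if $u$ is.}
Let $[x,y]$ be a lift of $e$. Then $\tf x=gx$ for some $g\in\F$, so we may take $s_x=tg$. A lift of $u$ joins $gy$ to $\tf y$. Hence $g\,\omega(y)=t^{-1}\omega(y)$, that is, $s_x$ fixes $\omega(y)$. If $s_x$ is parabolic, then $\omega(y)=\omega(x)$. If $s_x$ is loxodromic, then $s_x$ and $s_y$ lie in the virtually cyclic stabilizer of $\omega(y)$. So $s_y^i=s_x^j$ for some $i>0$ and some $j$. Passing to $\Gamma/\F$ shows that $j>0$, and again $\omega(y)=\omega(x)$.

\smallskip
\emph{Step 2: the edges of the stratum of $\Lambda\in\cL(\phi)\smallsetminus\cL$ are collapsed.}
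Let $[x,y]$ be a lift of such an edge. By (T3), $\tf^nx$ and $\tf^ny$ lie on a common leaf $\ell_n$ of $\Lambda$.

In case (a), let $H$ be the parabolic subgroup. Then $\ell_n$ lies in a translate of $\tG_H$, so $\xi_n(x)$ and $\xi_n(y)$ are uniformly close to a common left coset of $H$. By (R3)(i) and (ii), $\omega(x)=\omega(y)$.

In case (b), put $t'=s'^p$, and let primes denote the corresponding objects for $t'$. The realization of $\ell_n$ in $\tG'$ has points $u,v$ such that $\pi'(u)$ and $\pi'(v)$ are uniformly close to $\pi(\tf^nx)$ and $\pi(\tf^ny)$. By (T3), $[u,v]$ lies in a tile of $f'$. So $u=\tf'^m(u_0)$ and $v=\tf'^m(v_0)$ for some $m=m(n)$ and some points $u_0,v_0$ of a single edge of $\tG'$. Consider the two paths
\[j\mapsto t^nt'^{-m}\xi'_j(u_0),\qquad j\mapsto t^nt'^{-m}\xi'_j(v_0)\qquad(0\le j\le m).\]
They start uniformly close to each other, and they end uniformly close to $\xi_n(x)$ and $\xi_n(y)$. Both project to $j\mapsto\bar t^{\,n}\bar t'^{\,j-m}$ in $\Gamma/\F$.

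Each generator of $\Gamma$ multiplies the lengths of conjugacy classes of $\F$ by a bounded factor, while $t'$ makes some class grow exponentially. So $\langle\bar t'\rangle$ is undistorted in $\Gamma/\F$, and the two paths are uniform quasigeodesics.

If $\bar t^{\,n}\bar t'^{-i}=\bar t^{\,n'}\bar t'^{-i'}$ with $n<n'$, then $i'<i$, because $t,t'$ are divergent and $\bar t$ has infinite order. So an element of $\Gamma/\F$ has the form $\bar t^{\,n}\bar t'^{-i}$ with $i\ge0$ for only finitely many $n\ge0$. Thus the paths eventually miss every finite set. After passing to a subsequence, (R3)(i) and (iii) give $\omega(x)=\omega(y)$.

\smallskip
\emph{Step 3: every quiet path is collapsed.}
Here quiet again means attracted to no element of $\cL$. We induct on height. By (T1) we may assume that the path is completely split. Its terms are quiet, so it suffices to treat a single term. Nielsen paths are collapsed. A term in a zero stratum has a quiet image of lower height. A quiet EG edge belongs to the stratum of some $\Lambda\notin\cL$, so Step 2 applies. For a quiet NEG edge, the path $u$ is quiet and of lower height, so Step 1 applies. An exceptional path $ew^q\bar e'$ is collapsed because the powers of $w$ are, and hence so are $e$ and $e'$ by Step 1.

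\smallskip
Finally, let $K$ be a member of $\cK(\phi,\cL)$ and let $1\ne c\in K$. For large $j$, the circuit of $c'=\Theta^j(c)$ splits into quiet terms. By Step 3, $\omega(c'x)=\omega(x)$ for some vertex $x$. The stabilizer of $\omega(x)=s_x^+$ contains $c'$ and $s_x$. These generate infinite cyclic groups with trivial intersection, so the stabilizer is not virtually cyclic. By (R2), $c'$ is parabolic, and so is its conjugate $c$. By (R2) again, $K$ is parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Divergence of $t_d$ and $t_{-d}$ says that $\bar t_d$ has infinite order. We show by induction that every element of $\cS_d^j$ satisfies (a) or (b) with $s=t_d$, and that the members of $\cH^j$ are parabolic. The elements of $\cS_d^0$ satisfy (b), where $s'$ is a conjugate of some $t_{d'}$ by a power of $t_d$.

Assume the claim for the sets $\cS_d^j$. By Lemma \ref{lem:collapse}, the members of the systems $\cK(\phi_d,\cL(\phi_d)\smallsetminus\cS_d^j)$ are parabolic. By (R1), the moves of Lemma \ref{lem:closure} take parabolic subgroups to parabolic subgroups. So the members of $\cH^j$ are parabolic. Each new element of $\cS_d^{j+1}$ is carried by a $\Gamma$-conjugate of such a member, so it satisfies (a). This completes the induction. By (R1), $\F$ is not parabolic, so $\cH^*$ is proper.
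\end{proof}

\subsection{Arbitrary exponents}

\begin{proof}[Proof of Theorem \ref{nopowers}]
Sufficiency is Theorem \ref{thm:comb}. Conversely, let $E$ be hyperbolic relative to a collection $\cP$ of proper subgroups. Since $E$ is finitely presented, so is each $P\in\cP$ \cite{DG13}. Apply Dunwoody's resolution \cite{Du85} to the action of $P$ on $T$. It gives a cocompact $P$-tree with finitely generated vertex and edge stabilizers, and an equivariant map to $T$ that takes edges to edges. Inducing these trees to $E$ gives an $E$-forest $\cC_0$ such that:
\begin{itemize}
\item the action is cocompact, with finitely generated vertex and edge stabilizers;
\item there is an equivariant map $\cC_0\to T$ taking edges to edges, so these stabilizers lie in $\F$;
\item the set of components is isomorphic to the $E$-set $\bigsqcup_{P\in\cP}E/P$.
\end{itemize}

Suppose that two distinct edges share a vertex, have the same image in $T$, and have stabilizers with nontrivial intersection. Fold them equivariantly, as in \cite{BF91}. The result is a forest with the same three properties. For each $i$, list the nontrivial stabilizers of $\F$-orbit representatives of the edges over $[1,t_i]$. The fold performs a move of Lemma \ref{lem:closure} on one of these $k$ lists and leaves the others unchanged. So we may assume that no such fold is possible.

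Let $1\ne g\in\F$. Since $E$ is torsion-free, (R1) shows that the fixed set of $g$ in $\cC_0$ lies in one component, so it is empty or a tree. It maps to $T$ locally injectively, hence injectively. Thus distinct cells over the same cell of $T$ have stabilizers with trivial intersection.

It follows that the nontrivial stabilizers of the vertices over $1$ are the members of a malnormal system $\cH$. Likewise those of the edges over $[1,t_d]$ are the members of a malnormal system $\cK_d\sqsubset\cH$. Translation by $t_d^{-1}$ shows that $\psi_d(\cK_d)=\cK_{-d}$. Sending each cell to its image in $T$ and its stabilizer identifies the subforest $\cC\subset\cC_0$ of cells with nontrivial stabilizer with the cone locus of this pattern. The pattern is proper because $\F$ is not parabolic.

Collapsing the components of $\cC$ in $\cC_0$ gives, for each $P$, a cocompact $P$-tree with trivial edge stabilizers. Its nontrivial vertex stabilizers are stabilizers of components of $\cC$. They are free factors of $P$, and $P$ is hyperbolic relative to them. By (R4), $E$ is hyperbolic relative to the peripheral subgroups of the pattern. By Theorem \ref{thm:comb}, the pattern flares.
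\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{anyQ}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g_i=\gcd(n_i,p)$. The groups $\langle\phi_i^{n_i}\rangle$ and $\langle\phi_i^{g_i}\rangle$ have the same orbits on $\cL(\phi_i^{\pm1})$. So the tuples $(\psi_i)$ and $(\phi_i^{g_i})$ have the same weakly admissible systems, and the same least one $\cH^*$. There are finitely many tuples $(g_i)$. Choose $N$ so that Theorem \ref{thm:suff} applies to each tuple $(\phi_i^{g_i})$ and its least system, for all exponents at least $N/p$.

If (1) holds, then $\cH^*$ is proper by Proposition \ref{prop:least}, and Theorem \ref{thm:suff} gives (2). Theorem \ref{thm:nec} with $\Gamma=E$ shows that (2) implies (1).

Assume (2). The kernel of $E\to E_Q$ meets $\F$ trivially, so it centralizes $\F$. If it contained $s\ne1$, then $\F$ would fix $s^+$ and would be parabolic by (R2), contrary to (R1). So $E\cong E_Q$ and (3) holds. Clearly (3) implies (2) and (4). Under the additional hypothesis, Theorem \ref{thm:nec} with $\Gamma=E_Q$ shows that (4) implies (1).

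Let $P$ be a peripheral subgroup of the pattern of $\cH^*$, stabilizing a component of the cone locus, and take any relatively hyperbolic structure on $E$. By Theorem \ref{thm:nec} and (R1), the stabilizer of each vertex of this component lies in a unique maximal parabolic subgroup. Edge stabilizers are infinite, so this subgroup is the same for all the vertices. It is therefore normalized by $P$, and contains $P$ by (R1).

If $P$ were relatively hyperbolic, (R4) would give a structure on $E$ in which $P$ is replaced by proper subgroups of itself. By (R1) for the original structure, $P$ is not parabolic in the new one. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyQ}]
Theorem \ref{thm:nec} with $\Gamma=E_Q$ gives a proper weakly admissible system for $\phi_1,\dots,\phi_k$, and also for any positive powers of them. Now use the implication (1)$\Rightarrow$(3) of Theorem \ref{main}.
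\end{proof}

\end{document}
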